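\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Lev}{\mathsf{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cov}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\act}{\mathbf{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\define}[1]{{\bf\boldmath #1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
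\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Poincar\'e duality and the M-theory effective action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare differential and integral forms on the superspace of eleven-dimensional supergravity when both are required to be local, covariant expressions in the fields. We show that the difference between their cohomologies is supported on the two orbits of square-zero supercharges, and we compute it in low mass dimension. We then apply this to higher-derivative corrections. We prove that a Chern--Simons term $C\wedge X$, with $X$ a Pontryagin form of degree eight, has a supersymmetric completion, to all orders in the fields, exactly when $X$ is a multiple of the M-theory polynomial $X_8$. The completion is unique and extends to second order in its coupling. Up to field redefinitions, the resulting one-parameter family contains every supersymmetric correction with fewer than sixteen derivatives. Finally, at every order in the Planck length that is not divisible by three, all invariants are full superspace integrals and there are no obstructions.
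\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed differential form on superspace defines a supersymmetric action: one integrates it over an embedded copy of spacetime, and Stokes' theorem makes the answer independent of the embedding. A section of the Berezinian defines an action too, by integration over all of superspace. Eder, Huerta and Noja \cite{EHN} relate these constructions by Poincar\'e duality. Multiplication by the Poincar\'e dual of spacetime, a \emph{picture changing operator}, is a quasi-isomorphism from differential to integral forms, and they use it to compare the component, geometric and superspace actions of $3d$ supergravity.

A Lagrangian, however, must be a local and covariant expression in the fields, and the Poincar\'e dual of spacetime is not such an expression. This paper has two aims. The first is to find what remains of the duality for covariant forms. The second is to use the answer in eleven dimensions, where no auxiliary fields are available, to decide which supersymmetric actions exist.

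Eleven-dimensional supergravity \cite{CJS} is expected to be the leading term in an expansion of M-theory in the Planck length $\ell$. Anomaly cancellation on the fivebrane \cite{DLM} requires a correction
\[
 \ell^6\, C\wedge X_8, \qquad X_8 = 4p_2-p_1^2 ,
\]
where $C$ is the three-form and the $p_i$ are Pontryagin forms. Its supersymmetric completion is known as the $R^4$ invariant. To construct it, one needs the superspace form $G_4\wedge X_8$, where $G_4=dC$, to be \emph{Weil trivial}, that is, to be the differential of a covariant form.

Howe and Tsimpis \cite{HT} obtained the invariant from a solution of the corrected Bianchi identities, presupposing that these can be solved. They argued for its uniqueness among invariants at least quartic in the fields. Sou\`eres and Tsimpis \cite{ST} made the hypothesis explicit, reduced Weil triviality to an algebraic identity, and verified necessary conditions for that identity by computer. They left open whether $C\wedge p_1^2$ and $C\wedge p_2$ can be completed separately. Order $\ell^3$ was settled by Tsimpis \cite{Ts}, and the Noether procedure at order $\ell^6$ has been carried out for part of the variations \cite{HO,Hy}. Expectations for higher orders come from string dualities and scattering amplitudes \cite{RT,WY}.

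We determine all corrections through order $\ell^{13}$, with no ansatz and no truncation in the fields. Our main results, Theorems \ref{thm:weil}, \ref{thm:brst} and \ref{thm:action}, are the following.
\begin{itemize}
\item For $X$ a combination of $p_1^2$ and $p_2$, the form $G_4\wedge X$ is Weil trivial if and only if $X$ is a multiple of $X_8$. Thus classical supersymmetry alone selects the anomaly polynomial.
\item There is a deformation
\[
 \act(t)=\act_0+t\,\ell^6\,\act_6+t^2\ell^{12}\,\act_{12},\qquad \act_6=\int C\wedge X_8+\cdots,
\]
of the supergravity action which is consistent modulo $\ell^{18}$. Modulo $\ell^{14}$, every consistent deformation is equivalent to some $\act(t)$. In particular, there is no $D^4R^4$ invariant, and the terms of order $D^6R^4$ are fixed by the coefficient of $R^4$.
\item At every order $\ell^k$ with $k$ not divisible by $3$, all invariants are full superspace integrals and the obstruction group vanishes.
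\end{itemize}
The proofs do not produce the component Lagrangian explicitly. We also do not decide whether $\act(t)$ extends to order $\ell^{18}$.

The method is to regard the gravitino one-form, which is a commuting variable, as a coordinate on the space of spinors. Covariant differential forms then form a complex of sheaves on this space, and integral forms are its local cohomology at the origin. The complex is acyclic away from the square-zero spinors, so the duality can fail only along their two nonzero orbits. The smaller orbit does not contribute to $G_4\wedge X_8$ for dimensional reasons. On the larger one the structure group reduces to $G_2\times \SL_2$, and $G_4$ annihilates the characteristic class of the second factor. The polynomial $X_8$ appears because $4p_2=p_1^2$ for $G_2$.

Several ingredients are borrowed. The reduction of deformation theory to covariant forms is due to Brandt \cite{Br}. Berkovits and Howe \cite{BeH} related closed superforms to pure spinors. Movshev and Schwarz \cite{MS} used pure spinors, together with a comparison of homology and cohomology of the supersymmetry algebra, to classify deformations of maximal super Yang--Mills theory; this is the closest precedent for our method. Inverse powers of commuting one-forms are used in \cite{CGN}. The complexes we find on the two orbits are versions of the twists of eleven-dimensional supergravity \cite{Cos,EH,SW,RSW,HS}, although we derive directly what we need about them.

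\medskip
\noindent\textbf{Structure of the paper.}
Section~2 defines covariant forms and recalls how they control deformations. Section~3 localizes them on the space of spinors. Section~4 computes the cohomology of a square-zero supercharge on the field strengths, and Section~5 deduces the contributions of the two orbits. Section~6 proves the main theorems. Appendix~A contains a vanishing lemma in low form degree.

\section{Main definitions: covariant forms on superspace}

We work over $\C$. The complexes in this section are complexifications of real ones, so our conclusions about them also hold over $\mathbb{R}$. Let $\G=\mathrm{Spin}(11,\C)$, with Lie algebra $\g$, vector representation $V$ and spinor representation $S$. We have
\[
 \Sym^2S= V\oplus\ext^2V\oplus\ext^6V .
\]
The three components of $\psi\otimes\psi$ are written $[\psi,\psi]$, $\psi\Gamma^{(2)}\psi$ and $\psi\Gamma^{(6)}\psi$. The first is the bracket of the supertranslation algebra $V\oplus S$.

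\begin{definition}[Field strengths]
The \define{module of field strengths} $M$ is spanned by the components of the four-form $F$, the gravitino curvature and the Weyl tensor, together with all their derivatives, modulo the linearized field equations and Bianchi identities. It is a module over the super-Poincar\'e algebra, graded by the \define{mass dimension} $\Delta$.
\end{definition}

\noindent
In terms of highest weights,
\begin{equation}\label{eq:M}
 M=\bigoplus_{k\ge0}\ [k+1,1,1,1,0]\oplus[k+\tfrac32,\tfrac32,\tfrac12,\tfrac12,\tfrac12]\oplus[k+2,2,0,0,0],
\end{equation}
and the first entry of each weight is its mass dimension. In the nonlinear theory, the polynomials in the supercovariant field strengths and their covariant derivatives form, on shell, the free supercommutative algebra $\Sym M$.

\begin{definition}[The algebras $\W$ and $\W^+$]
Let $\W$ be the free supercommutative algebra generated by $M$, the coframe $e^a$, the gravitino $\psi^\alpha$ and the spin connection $\omega^{ab}$. Let $\W^+=\W[C]$. These algebras are bigraded as follows:
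\[
\begin{tabular}{lccccc}
\toprule
 & $M$ & $e$ & $\psi$ & $\omega$ & $C$\\
\midrule
form degree $\deg$ & $0$ & $1$ & $1$ & $1$ & $3$\\
dimension $\Delta$ & $\ge 1$ & $-1$ & $-1/2$ & $0$ & $-3$\\
\bottomrule
\end{tabular}
\]
Signs are governed by total parity, so $\psi$ is even while $e$, $\omega$ and $C$ are odd.
\end{definition}

The structure equations of on-shell superspace \cite{CF,BrH}, reviewed in \cite[\S2]{HT}, define a differential $d$ on $\W^+$ that preserves $\Delta$ and $\W$. Write $D=d+\omega$. The elements $De$, $D\psi$, $Dm$ for $m\in M$, and the curvature of $\omega$ do not contain $\omega$. We need only the following information about them, in which we suppress nonzero numerical factors:
\begin{equation}\label{eq:str}
\begin{aligned}
 De&=\tfrac12[\psi,\psi], & dC&=G_4=\psi\Gamma_{ab}\psi\, e^ae^b+F_{abcd}\,e^ae^be^ce^d,\\
 D\psi&\equiv0 \bmod (eM),\qquad & d\omega+\tfrac12[\omega,\omega]&\equiv R(\psi,F) \bmod (eM),\\
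 && Dm&\equiv\psi^\alpha Q_\alpha m+e^a\partial_am \bmod (M^2).
\end{aligned}
\end{equation}
Here
\begin{equation}\label{eq:R}
 R(\psi,F)_{ab}=c_1\,\psi\Gamma^{cd}\psi\,F_{abcd}+c_2\,\psi\Gamma_{abcdef}\psi\,F^{cdef},\qquad c_1c_2\neq0 .
\end{equation}

Each $\xi\in\g$ defines a contraction $i_\xi$, with $i_\xi\omega=\xi$ and $i_\xi=0$ on the other generators, and $[d,i_\xi]$ is the action of $\xi$. For a subgroup of $\G$, an element is \define{horizontal} if the corresponding contractions kill it, and \define{basic} if it is also invariant.

\begin{definition}[Covariant forms]
The complex of \define{covariant differential forms} is the $\G$-basic subcomplex
\[
 \Cov=(\Sym M\otimes\ext V^*\otimes\Sym S^*)^{\G}\subset\W .
\]
A closed covariant form is \define{Weil trivial} if it is exact in $\Cov$. We write $H^i(\Cov)_\Delta$ for the cohomology in degree $i$ and dimension $\Delta$.
\end{definition}

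\noindent
The form $G_4$ is closed and covariant, of dimension $-3$. The Pontryagin forms $p_1,\dots,p_5$ of $\omega$ are closed and covariant, of dimension $0$.

\begin{lemma}\label{lem:K3}
The form $X_8=4p_2-p_1^2$ is not Weil trivial.
\end{lemma}

\begin{proof}
Any solution of supergravity defines a cochain map from $\Cov$ to the de Rham complex of its spacetime. Take $\mathbb{R}^{1,2}\times K3\times K3$, with a Ricci-flat product metric and all other fields zero. The integral of $X_8$ over $K3\times K3$ is $4\cdot48^2-2\cdot48^2\ne0$.
\end{proof}

We now recall how these complexes govern actions. Let $\act_0$ be the Batalin--Vilkovisky action of the theory. Local functionals are understood as formal power series in the fields around flat space. A functional has \define{order} $k$ if its mass dimension is $k-9$, where $dx$ has dimension $-1$. For an action this means $k+2$ derivatives, a pair of gravitini counting as one derivative.

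\begin{definition}[Deformations]
A \define{deformation modulo $\ell^n$} is a sum $\act=\act_0+\sum_{0<k<n}\ell^k\act_k$, with $\act_k$ local of ghost number zero and order $k$, such that $(\act,\act)\equiv0$ modulo $\ell^n$. Two deformations are \define{equivalent} if they are related by a local canonical transformation that is the identity modulo $\ell$. We write $\mathsf H^g_k$ for the cohomology of $(\act_0,-)$ on local functionals of ghost number $g$ and order $k$.
\end{definition}

\noindent
A deformation may change the supersymmetry transformations and their algebra, as well as the action. The group $\mathsf H^0_k$ classifies invariants of order $k$ up to field redefinitions, and $\mathsf H^1_k$ contains the obstructions at that order \cite{BaH}. The shift of $C$ by the Lorentz Chern--Simons three-form, which accounts for the $\ell^3$ correction of \cite{Ts}, counts here as a field redefinition.

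\begin{prop}[Reduction to generalized connections, after Brandt]\label{prop:brandt}
For $g\geq 0$ there is an isomorphism $\mathsf H^g_k\cong H^{11+g}(\W^+)_{k-9}$. For $g=0$, the Lagrangian of a closed form is its value on the component fields in spacetime.
\end{prop}

\noindent
This is the general reduction of \cite{Br} in the case at hand. By \cite[Lemmas 3.1 and 4.1]{Br}, $\mathsf H^g$ is the on-shell cohomology, in total degree $11+g$, of the sum of the gauge and de Rham differentials. By \cite[Lemma 5.3]{Br}, contractible pairs of jet coordinates may be discarded. This leaves the supercovariant tensors, together with one generalized connection for each gauge symmetry of flat space. These are $(dx^\mu+\xi^\mu)e_\mu^a$ and $\varepsilon+(dx^\mu+\xi^\mu)\psi_\mu$, where $\xi$ and $\varepsilon$ are ghosts, and their analogues for $\omega$ and $C$. They obey \eqref{eq:str} because the superspace constraints reproduce the component transformation laws \cite{CF}.

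\section{Differential and integral forms on the space of spinors}

\subsection{Cohomology with supports}

Regard $\psi$ as a coordinate on the affine space $S$. Then $\W$ is a complex of quasi-coherent sheaves on $S$, whose differential is a differential operator. There are too few $\G$-stable affine open sets to localize $\Cov$ directly, so we use a maximal torus $T\subset\G$ and its normalizer $N(T)$.

\begin{lemma}\label{lem:torus}
Let $\mathcal E$ be a differential graded $\W$-module with a rational $\G$-action and contractions, compatible with those of $\W$ and obeying Cartan's identities. The inclusion of the $\G$-basic part of $\mathcal E$ in the $N(T)$-basic part is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The connection $\omega$ gives $\mathcal E=\ext\g^*\otimes\mathcal E_{\rm hor}$. Filter by the degree in $\mathcal E_{\rm hor}$; this filtration is finite in each total degree. The first page for the $T$-basic part is the relative Lie algebra cohomology
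\[
 H(\g,\operatorname{Lie}T;\mathcal E_{\rm hor})=H(\G/T)\otimes\mathcal E_{\rm hor}^{\G}.
\]
The Weyl group invariants in $H(\G/T)$ are the constants.
\end{proof}

Give $S$ the topology of Zariski open sets that are stable under $T$ and under dilations. The $T$-basic sections of $\W$ form a complex of sheaves $\mathcal F$ for this topology. The principal open sets of homogeneous weight vectors form a basis, and taking $T$-invariants is exact. Hence finite \v Cech complexes compute the hypercohomology of $\mathcal F$.

\begin{definition}[Cohomology with supports]
For a locally closed $\G$-stable cone $Z\subset S$, let $H_Z$ be the Weyl group invariants in $\HH_Z(S,\mathcal F)$.
\end{definition}

\noindent
These groups are bigraded $H(\Cov)$-modules. For $Z'$ closed in $Z$, they fit into the usual long exact sequence relating $H_{Z'}$, $H_Z$ and $H_{Z\setminus Z'}$. By Lemma \ref{lem:torus}, $H_S=H(\Cov)$.

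For a vector space $\Sigma$ with homogeneous coordinates $\sigma^1,\dots,\sigma^c$, let $\delta(\Sigma)$ be the local cohomology $H^c_{\{0\}}(\Sigma,\mathcal O)$. It is spanned by the derivatives of $\delta(\sigma^1)\cdots\delta(\sigma^c)$. Here $\delta(\sigma)$ is the class of $1/\sigma$ in \v Cech degree one, so that
\begin{equation}\label{eq:delta}
 \deg\delta(\sigma)=1-\deg\sigma,\qquad \Delta(\delta(\sigma))=-\Delta(\sigma).
\end{equation}

\begin{definition}[Covariant integral forms]
The complex of \define{covariant integral forms} is
\[
 \B=(\Sym M\otimes\ext V^*\otimes\delta(S))^{\G}.
\]
By Lemma \ref{lem:torus}, $H(\B)=H_{\{0\}}$. A class in $H^{11}(\Cov)$ is a \define{full superspace integral} if it lies in the image of the natural map $H_{\{0\}}\to H_S$.
\end{definition}

\noindent
The element $e^1\cdots e^{11}\delta(\psi^1)\cdots\delta(\psi^{32})$ is the Berezinian of the supervielbein. It has degree $11$ and dimension $-11+16=5$. Hence $\B^{11}$ consists of the multiples of the Berezinian by scalar superfields, and
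\begin{equation}\label{eq:Bbound}
 \B^i_\Delta=0\quad\text{if } i>11 \text{ or } \Delta<5 .
\end{equation}

\begin{remark}[Relation with picture changing]
On any supermanifold, forgetting supports gives a morphism from integral to differential forms in the derived category. On $\mathbb R^{0|1}$ it sends $\theta\,\delta(d\theta)$ to $\pm1$, because $d(\theta/d\theta)=1$. Taking products, we see that it inverts, up to sign, the picture changing quasi-isomorphism of \cite[\S4]{EHN}. The inverse requires no choice of spacetime, which is why it is defined on covariant forms.
\end{remark}

\begin{theorem}[Localization]\label{thm:loc}
Let $Y=\{\psi\in S:[\psi,\psi]=0\}$. There is a long exact sequence
\[
 \cdots\to H^i(\B)\to H^i(\Cov)\to H^i_{Y\setminus 0}\to H^{i+1}(\B)\to\cdots .
\]
\end{theorem}

\begin{proof}
It suffices to show that $\mathcal F$ is acyclic off $Y$. Use a weight basis of $V$, and invert $f=\frac12[\psi,\psi]^a$. The element $e^a/f$ is $T$-basic, and $d(e^a/f)=1+n$, where $n$ lies in the ideal generated by the coframe. Thus $n$ is closed and nilpotent, and $1=d\big((1+n)^{-1}e^a/f\big)$. A differential graded algebra in which $1$ is exact is acyclic.
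\end{proof}

\begin{remark}
Nothing in this proof is special to eleven dimensions. For $3d$, $\cN=1$ supergravity one has $Y=\{0\}$. There, covariant differential and integral forms have the same cohomology, in agreement with the comparison of actions in \cite[\S6]{EHN}.
\end{remark}

\subsection{Orbits and slices}

We recall the classification of square-zero spinors; see \cite{Ig}, \cite[\S10.1]{ESW} and \cite{EH}. The set $Y\setminus0$ consists of two orbits. One, which we call $O_5$, has dimension $16$ and is cut out by $\psi\Gamma^{(2)}\psi=0$. Its complement $O_2$ has dimension $23$. Thus there is a long exact sequence
\begin{equation}\label{eq:les}
 \cdots\to H^i_{O_5}\to H^i_{Y\setminus0}\to H^i_{O_2}\to H^{i+1}_{O_5}\to\cdots.
\end{equation}
For $Q\in O_r$ there is an element $h\in\g$ with the following properties.
\begin{enumerate}
\item Its eigenspaces on $V$ are $V_1,V_0,V_{-1}$, with $\dim V_{\pm1}=r$, and $[Q,S]=V_1\oplus V_0$.
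\item Its top eigenspace on $S$ has eigenvalue $r/2$, contains $Q$, and is contained in $\g Q$.
\item The stabilizer of $Q$ is $\Lev\ltimes\mathsf U$. The Lie algebra $\fu$ of $\mathsf U$ is the sum of the eigenspaces of $h$ in $\g$ with eigenvalues $1$ and $2$. The group $\Lev$ commutes with $h$; it is $\SL_5$ for $r=5$ and $G_2\times\SL_2$ for $r=2$.
\end{enumerate}
We write $\s=\fl\oplus\fu$ for the Lie algebra of the stabilizer, and $w$ for the eigenvalue of $h$. Coordinates dual to vectors of weight $w$ have weight $-w$. Evaluating the identity $d^2\psi=0$ at $e=0$ and $\psi=Q$ shows that $R(Q,F)\in\s$.

\begin{definition}[Twisted gradings]
The \define{twisted degree}, the \define{twisted dimension} and the \define{level} are
\[
 \deg'=\deg+\frac{2w}{r},\qquad \Delta'=\Delta-\frac wr,\qquad
 \lambda=\deg'+\frac{2\Delta'}{r+1}=\deg+\frac{2(\Delta+w)}{r+1}.
\]
\end{definition}

\noindent
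All three vanish on the coordinate along $Q$. The operator $Q$ on $M$ preserves $\Delta'$, and raises $\deg'$ and $\lambda$ by one.

Choose a complement $\Sigma$ to $\g Q$ in $S$, stable under $\Lev$ and $h$, with coordinates $\sigma$. The map $[Q,-]$ kills $\g Q$, so it maps $\Sigma$ onto $V_1\oplus V_0$. Let $\Sigma_0\subset\Sigma$ be its kernel. For $r=2$ we have $\Sigma_0=0$ by a dimension count. For $r=5$, $\Sigma_0$ is the ten-dimensional space of spinors of weight $-1/2$.

\begin{definition}[Slice algebra]
The \define{slice algebra} $\W_Q$ is the quotient of $\W$ by the equations of the affine space $Q+\Sigma$ and their differentials, completed at $\sigma=0$.
\end{definition}

\noindent
The differentials of these equations say that $-\omega(Q+\sigma)+D\psi$ has no component along $\g Q$. This determines the components of $\omega$ transverse to $\s$ as expressions at least quadratic in the other generators. Hence $\W_Q$ is freely generated by $M$, $e$, $\sigma$ and the components $\s^*$ of $\omega$. It is graded by $\deg'$ and $\Delta'$.

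\begin{prop}[Reduction to a slice]\label{prop:slice}
Let $O$ be the orbit of $Q$. Then $H_O$ is the cohomology of the $\Lev$-basic part of $\W_Q\otimes_{\C[[\sigma]]}\delta(\Sigma)$. This identification is $H(\Cov)$-linear and takes $(\deg,\Delta)$ to $(\deg',\Delta')$.
\end{prop}

\begin{proof}
Let $X=\G\times_{\Lev}(Q+\Sigma)$ and $X_0=\G/\Lev\subset X$. The action map $\pi\colon X\to S$ is smooth near $X_0$, and there $\pi^{-1}(O)=X_0$. Dilation by $z$ lifts to $X$, after passing to a finite cover of $\C^\times$, by
\[
 [g,\psi]\mapsto[gz^{2h/r},\,z^{1-2h/r}\psi].
\]
Let $c=\dim\Sigma$. The local cohomology sheaves of the structure sheaves along $O$ and $X_0$ lie in degree $c$ only, and $\cH^c_{X_0}=\pi^*\cH^c_O$.

The algebraic de Rham algebra $\Omega_S$ maps to $\W$ by $f\,dg\mapsto f\,dg$. Near $X_0$, form $\W_X=\Omega_X\otimes_{\Omega_S}\W$, with the contractions acting on both factors. We claim that
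\[
 \W\otimes\cH^c_O\longrightarrow\pi_*(\W_X\otimes\cH^c_{X_0})
\]
is a quasi-isomorphism on $T$-basic parts. Filter by the total degree minus the degree in $\Omega_{X/S}$, which is a finite filtration in each total degree. The associated graded of the $T$-horizontal part of $\W_X$ is $\Omega_{X/S}$ tensored with the $T$-horizontal part of $\W$, and the differential on it is $d_{X/S}$. Next, filter $\cH^c_O$ by the order of normal derivatives, whose quotients are vector bundles on $O$. The claim now reduces to the relative Poincar\'e lemma for $X_0\to O$. That lemma holds because this map is a bundle with fiber the affine space $\mathsf U$.

The variety $X_0$ is affine, since $\Lev$ is reductive. So the $N(T)$-basic global sections of $\W_X\otimes\cH^c_{X_0}$ compute $H_O$, and by Lemma \ref{lem:torus} so do the $\G$-basic ones.

Finally, restriction to the fiber $Q+\Sigma$ of $X\to\G/\Lev$ is a cochain map to the slice complex. The $\G$-horizontal sections form an equivariant sheaf on $X$, whose invariant sections correspond to $\Lev$-invariant sections along this fiber. The horizontal lifts of the generators of $\Omega_{X/S}$ restrict, up to sign, to the components $\fu^*$ of $\omega$. Hence restriction identifies $\G$-basic sections with $\Lev$-basic elements of the slice complex. The formula for the lifted dilation gives the statement about gradings.
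\end{proof}

Filter the slice complex by \define{polynomial order}, in which each generator of $\W_Q$ counts $1$ and each derivative of a delta function counts $-1$. By \eqref{eq:str}, the leading part of the differential is
\[
 d_0e=[Q,\sigma],\qquad d_0\sigma=0,\qquad d_0\omega=R(Q,F),\qquad d_0m=Qm .
\]
The spectral sequence converges, because each bidegree is finite-dimensional. Indeed, the odd variables $e$ are finite in number, and $\fu^*$ and $\partial/\partial\sigma$ have $\Delta'>0$. By \eqref{eq:M}, $\Delta'$ is nonnegative on $M$, with finitely many generators below any bound, and the generators with $\Delta'=0$ have $\deg'>0$.

For a pair with $d_0e=\sigma$, the complex $\ext(e)\otimes\delta(\C)$ has one-dimensional cohomology, spanned by $e\,\delta(\sigma)$. By \eqref{eq:delta} this has bidegree $(0,0)$. There are $11-r$ such pairs, and we write $\tau$ for the product of their classes. The remaining $r$ components of $e$ span $V_{-1}^*$. Therefore the first page is
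\begin{equation}\label{eq:E1}
 E_1=\big(\Sym J_Q\otimes\ext V_{-1}^*\otimes\delta(\Sigma_0)\big)^{\Lev}\,\tau,
 \qquad J_Q= H(\fu^*\oplus M,\,d_0).
\end{equation}

\section{Cohomology of the field strengths}

In this section we compute $J_Q$. The result can be compared with the descriptions of the free twisted theories in \cite{EH,SW}.

\subsubsection*{\textbf{Interlude on the light cone}}

Let $\cN\subset V^*$ be the variety of nonzero null momenta. The $\Sym V$-module $M$ defines a vector bundle $\cM$ on $\cN$. Its fiber $\cM_p$ is dual to the $256$ polarizations of a plane wave, which form the representations $[1,1,1,0]$, $[\frac32,\frac12,\frac12,\frac12]$ and $[2,0,0,0]$ of $\mathrm{Spin}(9)$. Let $E_p$ be the $16$-dimensional quotient of $S$ by the radical of the quadratic form $\langle p,[-,-]\rangle$. The supercharges act through $E_p$, and make $\cM_p$ its irreducible Clifford module.

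We apply Bott's theorem \cite{Bott} on the quadric $\cN/\C^\times$. After adding half the sum of the positive roots, the three weights in dimension $\Delta$ become
\[
 (\Delta+\tfrac92;\tfrac92,\tfrac72,\tfrac52,\tfrac12),\qquad(\Delta+\tfrac92;5,3,2,1),\qquad(\Delta+\tfrac92;\tfrac{11}2,\tfrac52,\tfrac32,\tfrac12).
\]
Listing the regular ones, and indicating $\Delta$ by a subscript, we obtain
\begin{equation}\label{eq:bott}
\begin{gathered}
 H^0(\cN,\cM)=M,\qquad H^1(\cN,\cM)=(\g^*)_0\oplus (S^*)_{-1/2}\oplus (V^*)_{-1},\\
 H^3(\cN,\cM)=\C_{-3},\qquad H^6(\cN,\cM)=\C_{-6}.
\end{gathered}
\end{equation}
The only other nonzero groups are $H^8$ and $H^9$. They are dual to $H^1$ and $H^0$, with $\Delta$ replaced by $-9-\Delta$. The natural map $M\to H^0$ is an isomorphism because every summand of \eqref{eq:M} is nonzero on plane waves.

\medskip

Fix $Q\in O_r$, and let $\HH$ be the hypercohomology of the complex $(\cM,Q)$ on $\cN$. We include the degree in sheaf cohomology in $\deg'$ and in $\lambda$.

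\begin{lemma}\label{lem:hyper}
The part $\HH_{\ge0}$ of $\HH$ with $\Delta'\ge0$ has level $1$. For $r=2$, it is $\bigoplus_{m\ge2}x_m$, where $x_m$ is the representation $\Sym^m\C^2$ of $\SL_2$, with trivial $G_2$-action and
\begin{equation}\label{eq:xm}
 \deg'x_m=3-m,\qquad\Delta'(x_m)=\tfrac32(m-2).
\end{equation}
\end{lemma}

\begin{proof}
Let $Z\subset V^*$ be the annihilator of $[Q,S]$. It is an isotropic $r$-plane with coordinate ring $\Sym V_{-1}$. Put $Z^\circ=Z\setminus0$. Under the embedding $E_p\subset S^*$, the image of $Q$ in $E_p$ is $\langle p,[Q,-]\rangle$. This is a linear function of $p$ with kernel $Z$. Hence $(\cM,Q)$ is exact off $Z^\circ$. At $p\in Z^\circ$, the derivative of this function embeds $T_p\cN/Z$ as a subspace $I_p\subset E_p$ of dimension $10-r$. This subspace is isotropic because $Q^2=0$.

Filter $\cM$ by powers of the ideal of $Z^\circ$. The associated graded complex has fiber the Koszul complex $\Sym I_p^*\otimes\cM_p$. Since $\cM_p$ is free over $\ext I_p$, its cohomology lies in $\Sym^0$ and consists of the vectors killed by $I_p$. So the cohomology sheaf $\cH$ of $(\cM,Q)$ is a vector bundle on $Z^\circ$, whose fiber is the irreducible Clifford module of $I_p^\perp/I_p$. Its rank is $2^{r-2}$.

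The group $\SL_r$ acts transitively on $Z^\circ$, and the flow generated by $\lambda$ fixes $Z$ pointwise. We treat the two cases in turn.

If $r=2$, the stabilizers in $\SL_2$ are unipotent, so the line bundle $\cH$ is generated by an invariant section $x_0$. It has a single level, and $G_2$ acts trivially. The cohomology of $\cH$ contains exactly two $\SL_2$-invariant lines: one in $H^0$, and one in $H^1$, where it has the largest $\Delta'$.

If $r=5$, consider a subgroup $\SL_4$ fixing $p$. Under it, $E_p=\ext\C^4$, while $I_p$ is the sum of a line and a four-dimensional representation. So $I_p^\perp/I_p=\ext^2\C^4$. The level acts on this irreducible space by a scalar and preserves its quadratic form, so the scalar is zero. Thus $\cH$ again has a single level. The even and odd parts of its fiber are $\C^4$ and its dual, so $\cH$ is the pullback of $\Omega^1\oplus\mathcal T$ from $\mathbb P^4$. Its cohomology contains exactly two $\SL_5$-invariant lines, $H^1(\mathbb P^4,\Omega^1)$ and $H^3(\mathbb P^4,\mathcal T(-5))$. The rest of its higher cohomology consists of $H^4(\Omega^1(k))$ for $k<0$ and $H^4(\mathcal T(k))$ for $k<-5$. Each of these has smaller $\Delta'$ than the corresponding invariant line.

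In both cases, let $\lambda_0$ be the level of $\cH$. Then $\HH=\bigoplus_jH^j(Z^\circ,\cH)$, with $H^j$ in level $\lambda_0+j$. To find $\lambda_0$, we use the other spectral sequence,
\begin{equation}\label{eq:ss}
 H\big(H^q(\cN,\cM),Q\big)\Longrightarrow\HH ,
\end{equation}
whose differentials preserve $\Delta'$. By \eqref{eq:bott}, $\Delta'\geq-\frac32$ for $q=0,1$, and $\Delta'\le-\frac{15}2$ for $q=8,9$. So the invariant lines with $q=3$ and $q=6$ survive, in bidegrees $(\deg',\Delta')=(3,-3)$ and $(6,-6)$. Their levels are $1$ and $2$ for $r=2$, and $2$ and $4$ for $r=5$.

Comparing with the invariant lines found above gives $\lambda_0=1$ in both cases. It also shows that $H^j(Z^\circ,\cH)$ has $\Delta'<0$ for $j>0$. For $r=2$, it shows that $x_0$ has bidegree $(3,-3)$, and $x_m=\Sym^mV_{-1}\cdot x_0$ then satisfies \eqref{eq:xm}.
\end{proof}

\begin{lemma}\label{lem:curv}
The image of the map $F\mapsto R(Q,F)$ is $\fu$ for $r=5$, and $\g_2\oplus\fu$ for $r=2$.
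\end{lemma}

\begin{proof}
For $r=5$, the only nonzero component of $Q\otimes Q$ is $Q\Gamma^{(6)}Q$. It has weight $5$, so it spans $\ext^6(V_1\oplus V_0)$. By \eqref{eq:R}, the image is $\ext^2(V_1\oplus V_0)=\fu$.

For $r=2$, the image is an $h$-stable ideal of $\s$, by equivariance. Its part of weight zero comes from $F\in\ext^2V_{-1}\otimes\ext^2V_0$. The group $\SL_2$ acts trivially on this space, so that part lies in $\g_2$. Take $F=f_1\wedge f_2\wedge u\wedge v$, with $f_1,f_2$ a basis of $V_{-1}$ and $u,v\in V_0$ orthonormal. The second term of \eqref{eq:R} does not contribute to the $(u,v)$ entry of $R(Q,F)$. The first does, because $Q\Gamma^{(2)}Q$ spans $\ext^2V_1$. So the image contains the ideal generated by $\g_2$, which is $\g_2\oplus\fu$.
\end{proof}

\begin{prop}[Twisted field strengths]\label{prop:letters}
For $r=5$, the space $J_Q$ has level $1$ and $\Delta'\ge\frac35$. For $r=2$,
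\[
 J_Q=\g_2^*\oplus\bigoplus_{m\ge3}x_m .
\]
Here the $x_m$ are odd. The summand $\g_2^*$ is even, has bidegree $(2,0)$, and is spanned by the $\g_2$-components of $R(Q,F)$.
\end{prop}

\begin{proof}
For $\Delta'\ge0$, only the rows $q=0,1$ of \eqref{eq:ss} contribute. In this range, the row $q=1$ consists of the coordinates on $\g$ of weight $\le0$ and the coordinates on $S$ of weight $-r/2$. By equivariance, $Q\colon S^*\to\g^*$ is a multiple of the transpose of $\xi\mapsto\xi Q$.

This multiple is nonzero. Otherwise the coordinates on $S$ would survive to $\HH_{\ge0}$, since $d_2$ raises $\Delta$ by one and $M$ has nothing in dimension $\frac12$. But they have level $0$, contradicting Lemma \ref{lem:hyper}. Hence the cohomology of this row is $\s^*$, and we obtain an exact sequence
\[
 \s^*\xrightarrow{\ d_2\ }H(M,Q)\longrightarrow\HH_{\ge0}\longrightarrow\ker d_2\longrightarrow0 .
\]

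By Lemma \ref{lem:hyper}, $\ker d_2$ has level $1$, and for $r=2$ it has trivial $G_2$-action. So $\ker d_2\subset\fsl_r^*$. Conversely, $d_2$ sends $\fsl_r^*$ to components of $F$ of weight $r$. There are none for $r=5$, and they are $\SL_2$-invariant for $r=2$. So $\ker d_2=\fsl_r^*$.

The image of $d_2$ lies in the levels $2+2w/(r+1)$ with $w\in\{0,-1,-2\}$, none of which equals $1$. We conclude that the part of $H(M,Q)$ outside level $1$ has dimension $\dim\s-\dim\fsl_r$. The part in level $1$ is the kernel of $\HH_{\ge0}\to\fsl_r^*$. For $r=2$ this kernel is $\bigoplus_{m\ge3}x_m$, which is odd because $x_m$ has half-integral dimension $\Delta=m-\frac32$.

Now consider $d_0\colon\s^*\to M$, the transpose of $F\mapsto R(Q,F)$. Its image is $Q$-closed. It lies in the lowest dimension of $M$, where nothing is $Q$-exact, and in the same levels as the image of $d_2$. By Lemma \ref{lem:curv}, the kernel of $d_0$ is $\fsl_r^*$. By counting dimensions, $d_0$ therefore maps $\s^*/\fsl_r^*$ isomorphically onto the part of $H(M,Q)$ outside level $1$.

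Hence $J_Q$ is the level $1$ part of $H(M,Q)$, together with $d_0\g_2^*$ when $r=2$. Finally, for $r=5$ an element of $M$ of level $1$ has $\Delta+w=3$, so that $\Delta'=(6\Delta-3)/5\ge\frac35$.
\end{proof}

\section{The two orbits and their cohomology}

\subsection{The closed orbit}

\begin{prop}\label{prop:O5}
The group $(H^i_{O_5})_\Delta$ vanishes unless $\Delta\in3\Z_{\ge0}$ and $i\le5+\frac43\Delta$. For $\Delta=0$, it is one-dimensional for $i=5$ and zero otherwise.
\end{prop}

\begin{proof}
In \eqref{eq:E1}, the five variables $e$ have bidegree $(\deg',\Delta')=(\frac75,-\frac65)$. The ten coordinates $\sigma$ on $\Sigma_0$ have bidegree $(\frac65,-\frac35)$. Both have level $1$, as does $J_Q$. So every monomial has integral level $i+\Delta/3$, which forces $\Delta\in3\Z$.

The invariant monomial $e^1\cdots e^5\,\delta(\sigma^1)\cdots\delta(\sigma^{10})\,\tau$ has bidegree $(5,0)$. Every other monomial is obtained from it by a sequence of three operations:
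\begin{itemize}
\item deleting an $e$, which adds $(-\frac75,\frac65)$;
\item differentiating a delta function, which adds $(-\frac65,\frac35)$;
\item multiplying by an element of $J_Q$, which adds $(1-\frac y3,y)$ with $y\ge\frac35$.
\end{itemize}
Each operation increases $\Delta'$ strictly, and increases $\deg'$ by at most $\frac43$ times as much.
\end{proof}

\subsection{The open orbit}

Let $r=2$. The component $\omega_\fl$ of the spin connection is a $G_2\times\SL_2$ connection in $\W_Q$. Since $\omega-\omega_\fl$ is $\Lev$-horizontal, the transgression formula shows that $\omega$ and $\omega_\fl$ have the same Pontryagin classes in the $\Lev$-basic cohomology of $\W_Q$.

As a representation of $\Lev$, we have $V=\C^7\oplus\C^2\oplus\C^2$. The nonzero weights of $\C^7$ are $\pm y_1,\pm y_2,\pm y_3$ with $y_1+y_2+y_3=0$, so that $4\sum_{i<j}y_i^2y_j^2=(\sum y_i^2)^2$. Therefore
\begin{equation}\label{eq:pont}
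 1+p_1+\dots+p_5=\big(1+a+\tfrac14a^2+a'\big)\big(1+\tfrac12b\big)^2,\qquad\text{and hence}\qquad X_8=2ab .
\end{equation}
Here $a$ and $a'$, of degrees $4$ and $12$, are the characteristic forms associated with generators of $(\Sym\g_2^*)^{G_2}$. The form $b$, of degree $4$, is the characteristic form of $\SL_2$. We put $P=\C[a,a']$, and write $\mathbf 1\in H_{O_2}$ for the image of $1\in H(\Cov)$.

\begin{prop}\label{prop:O2}
The group $(H_{O_2})_\Delta$ vanishes unless $\Delta\in3\Z$ and $\Delta\ge-3$. In the first three dimensions it is a free $P$-module:
\[
 (H_{O_2})_{-3}=P\,G_4\mathbf 1,\qquad (H_{O_2})_0=P\,\mathbf 1\oplus P\,b\mathbf 1,\qquad (H_{O_2})_3=0 .
\]
Moreover, $G_4\,b\,\mathbf 1=0$ and $b^2\mathbf 1=0$.
\end{prop}

\begin{proof}
Write $x_1=V_{-1}^*$ for the two surviving components of $e$. They satisfy \eqref{eq:xm} with $m=1$. By \eqref{eq:E1} and Proposition \ref{prop:letters},
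\[
 E_1=P\otimes\ext(x_1\oplus x_3\oplus x_4\oplus\cdots)^{\SL_2}\,\tau ,
\]
where $a$ and $a'$ stand for their leading terms, of polynomial orders $2$ and $6$. In an invariant, the sum of the indices $m$ is even. So its dimension $\frac32\sum(m-2)$ is a multiple of $3$, and is at least $-3$.

We list the invariants of dimension at most $3$, using the Clebsch--Gordan rule and the decompositions
\[
 \ext^2x_3\cong\Sym^0\oplus\Sym^4,\qquad\ext^3x_3\cong\Sym^3,\qquad\ext^2x_4\cong\Sym^2\oplus\Sym^6 .
\]
There is one invariant of each of the following types, and there are no others:
\[
\begin{tabular}{lccccccc}
\toprule
 & $x_1^2$ & $1$ & $x_1^2x_3^2$ & $x_3^2$ & $x_1x_3x_4$ & $x_1^2x_3^2x_4$ & $x_1^2x_3^4$\\
\midrule
dimension & $-3$ & $0$ & $0$ & $3$ & $3$ & $3$ & $3$\\
degree & $4$ & $0$ & $4$ & $0$ & $1$ & $3$ & $4$\\
\bottomrule
\end{tabular}
\]

\medskip\noindent
(1) \emph{Dimensions $-3$ and $0$.} All degrees are even, so the spectral sequence degenerates. The map $H^8(\Cov)_0\to(H^8_{O_2})_0$ is injective, by Theorem \ref{thm:loc}, \eqref{eq:Bbound}, \eqref{eq:les} and Proposition \ref{prop:O5}. Lemma \ref{lem:K3} and \eqref{eq:pont} then give $ab\,\mathbf 1\neq0$.

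It follows that $\mathbf 1$ is nonzero, so its leading term is a multiple of $\tau$. We measure polynomial order relative to $\tau$. By Lemma \ref{lem:curv}, the curvature of the $\SL_2$ connection has no linear term, so $b$ has order at least $4$. Since $b\mathbf 1\ne0$, its leading term is a nonzero multiple of $x_1^2x_3^2\,\tau$. The leading term of $G_4$ is $Q\Gamma_{ab}Q\,e^ae^b$, a nonzero multiple of $x_1^2$. This gives the two bases.

The class $G_4b\,\mathbf 1$ has order at least $6$. In its bidegree, $E_1$ is spanned by $ax_1^2\tau$, of order $4$. So this class vanishes. In the same way, $b^2\mathbf 1$ has order at least $8$, whereas $a^2\tau$ and $ax_1^2x_3^2\tau$ have orders $4$ and $6$. So it vanishes too.

\medskip\noindent
(2) \emph{The differential $d_1$.} Consider the $G_2$-basic part of $\W_Q$. Its first page is $P\otimes\ext(x_1\oplus x_2\oplus x_3\oplus\cdots)$, where $x_2$ is now the $\SL_2$ connection. The differential $d_1$ kills $P$. It sends $x_m$ to an element of order $2$ and level $2$, which must be quadratic in the $x_n$ because $a$ has level $4$.

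Thus $d_1$ is the Chevalley--Eilenberg differential of a Lie algebra $\fh=\bigoplus_{m\ge1}\fh_m$, with $\fh_m=x_m^*$ and $[\fh_m,\fh_n]\subset\fh_{m+n-2}$. The subalgebra $\fh_2=\fsl_2$ acts in the natural way. Since $\tau$ is a cycle, our complex $(E_1,d_1)$ is $P\otimes C^\bullet(\fh,\fsl_2)$.

By the Clebsch--Gordan rule, the bracket on $\fh_m\otimes\fh_n$ is a multiple $c_{mn}$ of the Poisson bracket of binary forms, and $c_{23}\ne0$. The quadratic part of the $\SL_2$ curvature is proportional to $c_{13}x_1x_3$. Since the order $4$ term of $b$ is nonzero, $c_{13}\ne0$. The Jacobi identity on $\fh_1\otimes\fh_3\otimes\fh_3$ now gives
\[
 c_{14}c_{33}=c_{13}c_{23}\neq0 .
\]

\medskip\noindent
(3) \emph{Dimension $3$.} The cochain $x_3^2$ is the invariant symplectic form on $\fh_3$. Its differential takes $(v,f,q)\in\fh_1\times\fh_3\times\fh_4$ to $\pm\langle[v,q],f\rangle$. This is not identically zero, because $c_{14}\ne0$.

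The cochain of type $x_1^2x_3^2x_4$ is $x_1^2\langle\{x_3,x_3\},x_4\rangle$. As $x_1^3=0$, its differential is a nonzero multiple of
\[
 c_{33}\,x_1^2\,\big\langle\{x_3,x_3\},\{x_3,x_3\}\big\rangle .
\]
This is nonzero, because the wedge product is nondegenerate on the five-dimensional summand of $\ext^2x_3$. So the four invariants of dimension $3$ cancel in pairs.
\end{proof}

\begin{remark}
Step (3) is the weight two case of a computation of Gelfand, Kalinin and Fuks for Hamiltonian vector fields on the plane \cite{GKF}. Their appearance here agrees with Costello's description of this twist \cite{Cos}. The relation $G_4b=0$ is an analogue of Bott's vanishing theorem for a foliation of codimension two, with $G_4$ as the transverse symplectic form.
\end{remark}

\section{Poincar\'e duality in eleven-dimensional supergravity}

\subsection{Covariant cohomology}

We can now assemble the contributions of the origin and of the two orbits. We also use Lemma \ref{lem:low} of the appendix: for $i\le9$, the group $H^i(\Cov)_\Delta$ vanishes if $\Delta>0$, and also if $\Delta=0$ and $i$ is odd.

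\begin{theorem}[Covariant Poincar\'e duality]\label{thm:cov}
The map $H(\B)_\Delta\to H(\Cov)_\Delta$ is an isomorphism whenever $\Delta\notin3\Z$. For $\Delta<5$, the group $H(\Cov)_\Delta$ vanishes unless $\Delta$ is $-3$ or $0$. In these two dimensions:
\begin{enumerate}
\item multiplication by $G_4$ induces an isomorphism
\[
 \C[p_1,\dots,p_5]/(X_8,p_4,p_5)\xrightarrow{\ \sim\ }H(\Cov)_{-3};
\]
\item the map $\C[p_1,\dots,p_5]\to H(\Cov)_0$ is an isomorphism in degrees at most $15$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:les} and Propositions \ref{prop:O5} and \ref{prop:O2}, $H_{Y\setminus0}$ is concentrated in dimensions $-3,0,3,6,\dots$. Theorem \ref{thm:loc} gives the first assertion. Together with \eqref{eq:Bbound}, it also gives $H(\Cov)_\Delta=(H_{Y\setminus0})_\Delta$ for $\Delta<5$.

For $\Delta=3$, only $O_5$ can contribute, and only in degrees at most $9$. In those degrees $H(\Cov)_3$ vanishes by Lemma \ref{lem:low}.

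For $\Delta=-3$, only $O_2$ contributes, so $H(\Cov)_{-3}=P\,G_4\mathbf 1$, on which $b$ acts as zero. By \eqref{eq:pont}, the classes $p_1,\dots,p_5$ act as $a,\frac14a^2,a',0,0$. This proves (1).

For $\Delta=0$, the map $H^i(\Cov)_0\to (H^i_{O_2})_0$ is an isomorphism for $i\ne4,5$. Lemma \ref{lem:low} gives $H^5(\Cov)_0=0$, so we have an exact sequence
\[
 0\to H^4(\Cov)_0\to\C a\oplus\C b\to\C\to0 .
\]
Hence $p_1=a+b$ spans $H^4(\Cov)_0$. In degree $8$, the classes $p_1^2=a^2+2ab$ and $X_8=2ab$ form a basis. In degree $12$, so do $p_1^3=a^3+3a^2b$, $p_1X_8=2a^2b$ and $p_3=a'+\frac14a^2b$. This proves (2).
\end{proof}

\begin{theorem}[The $R^4$ invariant]\label{thm:weil}
Let $X$ be a linear combination of $p_1^2$ and $p_2$. There is a covariant form $K$ with
\[
 dK=G_4\wedge X
\]
if and only if $X$ is a multiple of $X_8$. In that case, $K$ is unique up to the differential of a covariant form, among forms of dimension $-3$.
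\end{theorem}

\begin{proof}
Existence and necessity are Theorem \ref{thm:cov}(1) in degree $12$. Uniqueness is the same statement in degree $11$.
\end{proof}

\noindent
From now on, $K$ denotes such a form for $X=X_8$. Then $C\wedge X_8-K$ is a closed form on on-shell superspace. Its integral over spacetime is invariant under local supersymmetry, modulo the uncorrected field equations.

\subsection{The effective action}

It remains to allow for arbitrary dependence on $\omega$ and $C$, and so for all Chern--Simons terms.

\begin{theorem}[Invariants and obstructions]\label{thm:brst}
The local BRST cohomology of eleven-dimensional supergravity has the following properties.
\begin{enumerate}
\item The group $\mathsf H^0_6$ is one-dimensional, spanned by $C\wedge X_8-K$. For all other $k\le13$, one has $\mathsf H^0_k=0$.
\item For all $k\le14$, one has $\mathsf H^1_k=0$.
\item For every $k\notin3\Z$, one has $\mathsf H^1_k=0$ and $\mathsf H^0_k\cong H^{11}(\B)_{k-9}$. Thus every invariant of order $k$ is the full superspace integral of a scalar superfield of dimension $k-14$.
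\end{enumerate}
\end{theorem}

\begin{proof}
Take $p_1,X_8,p_3,p_4,p_5$ as generators of the invariant polynomials on $\g$. Let $y_3,y_7,y_{11},y_{15},y_{19}\in\W$ be their Chern--Simons forms, which have dimension $0$. By Chevalley's theorem on differential graded algebras with a connection \cite{GHV}, the map
\[
 \Cov\otimes\ext(y_3,y_7,y_{11},y_{15},y_{19})\longrightarrow\W
\]
is a quasi-isomorphism. Filtering by the number of factors $y_j$ gives a spectral sequence from the Koszul homology of the $\C[p_1,\dots,p_5]$-module $H(\Cov)_\Delta$ to $H(\W)_\Delta$. By Theorem \ref{thm:cov}, there are three cases to consider.
\begin{itemize}
\item For $\Delta=-3$, the Koszul homology is $G_4\cdot\ext(y_7,y_{15},y_{19})$. In degrees at most $12$, the cohomology therefore has the basis $G_4$ and $G_4y_7-K$.
\item For $\Delta=0$, the Koszul complex agrees with that of the polynomial ring itself in degrees at most $15$. So $H^i(\W)_0=0$ for $0<i\le12$.
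\item For $\Delta>0$, $H(\Cov)_\Delta$ begins in degree $10$ or higher, by Lemma \ref{lem:low}. Terms containing a $y_j$ then have degree at least $13$. So $H^i(\W)_\Delta=H^i(\Cov)_\Delta$ for $i\le12$.
\end{itemize}

In particular, $H^i(\W)=0$ for $i=7,8,9$, in every dimension. Since $\W^+=\W\oplus C\W$, there is an exact sequence
\[
 H^{i-4}(\W)\to H^i(\W)\to H^i(\W^+)\to H^{i-3}(\W).
\]
Hence $H^i(\W^+)=H^i(\W)$ for $i=11,12$. Moreover, $G_4y_7-K$ differs from $CX_8-K$ by $d(Cy_7)$.

The three statements now follow from Proposition \ref{prop:brandt}, with $\Delta=k-9$, together with Theorem \ref{thm:cov} and \eqref{eq:Bbound}.
\end{proof}

\begin{theorem}[The action below sixteen derivatives]\label{thm:action}
There are local functionals $\act_6$ and $\act_{12}$, where $\act_6$ is nontrivial and has Lagrangian $C\wedge X_8-K$, such that
\[
 \act(t)=\act_0+t\,\ell^6\,\act_6+t^2\ell^{12}\,\act_{12}
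\]
is a deformation modulo $\ell^{18}$ for every $t$. Every deformation of eleven-dimensional supergravity modulo $\ell^{14}$ is equivalent to some $\act(t)$.
\end{theorem}

\begin{proof}
Let $\act_6$ represent the generator of $\mathsf H^0_6$. Then $(\act_6,\act_6)$ is a cocycle of ghost number $1$ and order $12$. Since $\mathsf H^1_{12}=0$, we can solve
\[
 2(\act_0,\act_{12})+(\act_6,\act_6)=0 .
\]
This gives the master equation for $\act(t)$ modulo $\ell^{18}$.

Now let $\act$ be any deformation modulo $\ell^{14}$, and suppose that it agrees with some $\act(t)$ below order $k\le13$. The difference at order $k$ is a cocycle. If $k=6$, we choose $t$ so that its class vanishes; this does not affect lower orders. If $k\ne6$, its class vanishes by Theorem \ref{thm:brst}. A canonical transformation of order $k$ then removes the difference, and we conclude by induction.
\end{proof}

\begin{remark}[Higher orders]
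The loop counting parameter has order $\ell^9$, so $\mathsf H^1_9=0$ says that the uncorrected theory has no candidate local anomaly at one loop. The next obstruction to extending $\act(t)$ lies in $\mathsf H^1_{18}\cong H^{12}(\Cov)_9$. In this dimension Proposition \ref{prop:O5} no longer excludes a contribution from $O_5$. Deciding the question appears to require the nonlinear differential on that orbit, which by \cite{RSW} should be governed by the exceptional Lie superalgebra $E(5|10)$.
\end{remark}

\appendix

\section{Covariant Forms of Low Degree}

The following lemma expresses the fact that the free theory has few gauge-invariant conserved forms of degree at most nine.

\begin{lemma}\label{lem:low}
Let $i\le9$. Then $H^i(\Cov)_\Delta=0$ if $\Delta>0$, and also if $\Delta=0$ and $i$ is odd.
\end{lemma}

\begin{proof}
For a $\Sym V$-module $N$, let $H^q(V,N)$ be the cohomology of $(\ext V^*\otimes N,\,e^a\partial_a)$. Filter $\Cov$ by the degree in $M$, and then by the degree in $\psi$. These filtrations are finite in each bidegree, and by \eqref{eq:str} the leading differential is $e^a\partial_a$. Hence $H^i(\Cov)$ is built from subquotients of the spaces
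\[
 H^q(V,M^{\otimes n})\otimes\Sym^{i-q}S^*,\qquad q\le i .
\]
Choose a nondegenerate hyperplane $V'\subset V$. Then $H^q(V,N)$ is built from subquotients of $H^q(V',N)$ and of $e^{11}H^{q-1}(V',N)$, where $e^{11}$ is the remaining coordinate. Both $\psi$ and $e^{11}$ have negative dimension. So it suffices to prove the following statement:
\begin{equation}\label{eq:claim}
 \text{for $q\le9$, $H^q(V',M^{\otimes n})$ has $\Delta\le0$, and $\Delta=0$ occurs only if $q=2n$.}
\end{equation}

Let $A=\Sym V'$, a polynomial ring in ten variables. The projection $\cN\to V'^*\setminus0$ is finite and flat. So $M$ is the module of sections of a vector bundle on $V'^*\setminus0$, and is therefore a reflexive $A$-module. Its dual has a graded free resolution of length at most $8$. Dualizing this resolution gives a complex of free modules
\[
 B^0\to B^1\to\dots\to B^8
\]
with $H^0(B)=M$, which is exact in positive degrees away from the origin. The structure sheaf of $V'^*\setminus0$ has no cohomology in degrees $1$ to $8$. Hence $H^j(B)=H^j(\cN,\cM)$ for $1\le j\le8$. By \eqref{eq:bott}, these spaces are finite-dimensional and have $\Delta\le0$, with $\Delta=0$ only for $j=1$.

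For any $A$-module $N$, the modules $B^j\otimes_\C N$ are free for the diagonal action of $V'$. Their cohomology therefore lies in degree $10$, and the hypercohomology of $V'$ with coefficients in $B\otimes N$ vanishes in degrees at most $9$. It follows that, for $q\le9$, all of $H^q(V',M\otimes N)$ is killed by differentials coming from $H^{q-1-j}(V',H^j(B)\otimes N)$, with $1\le j\le 8$. Each of these $H^j(B)$ has a finite filtration with trivial quotients. So $H^q(V',M\otimes N)$ is built from subquotients of
\[
 H^j(\cN,\cM)\otimes H^{q-1-j}(V',N),\qquad1\le j\le8 .
\]
Statement \eqref{eq:claim} follows by induction on $n$, starting from $H^q(V',\C)=\ext^qV'^*$.
\end{proof}

\end{document}
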